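# The Complexity of Verifying Perfect Equilibria in Two-Player Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A trembling-hand perfect equilibrium of a two-player zero-sum extensive-form game can be found in polynomial time. The complexity of deciding whether a *given* profile of a two-player extensive-form game is perfect was left open by Gatti and Panozzo (2012), and all hardness results known to us require a third player. We show that this problem is complete for $\exists\mathbb R$, the existential theory of the reals, even in zero-sum games and in identical-interest games.

Hardness already holds for a matrix game in which the row player chooses her row in two steps. For pure profiles it holds with three steps, even if the profile is promised to be either perfect or at the maximum possible distance from every perfect equilibrium. Both thresholds are tight unless $\mathsf P=\exists\mathbb R$: the one-step case is classical, and we give a polynomial-time algorithm for pure profiles with two steps. We also show that perfection can carve any compact basic semialgebraic set out of a convex family of sequential equilibria of a zero-sum game.

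## 1 Introduction

Nash equilibrium places no restriction on behavior after a mistake. Selten (1975) addressed this by requiring each decision to remain optimal when all other decisions are subject to small errors, or *trembles*. His *extensive-form perfect equilibrium* is the original refinement of this kind, and its definition is existential: a profile is perfect if some vanishing sequence of trembles justifies it. It is therefore unclear how to check that a proposed profile qualifies.

With three or more players, this question is well understood. Verification is NP-hard (Hansen, Miltersen, and Sørensen, 2010), and in fact $\exists\mathbb R$-complete (Hansen, 2019). Two-player games have appeared more benign. Perfection in strategic form can be tested by linear programming (van Damme, 1991), and quasi-perfection in extensive form can be tested in polynomial time (Gatti and Panozzo, 2012). Moreover, *finding* an extensive-form perfect equilibrium is in PPAD for two players, and takes polynomial time if the game is zero-sum (Farina and Gatti, 2017).

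These results leave out the verification of Selten's own concept in two-player extensive-form games. The method of Gatti and Panozzo does not cover it, and to our knowledge neither membership in NP nor NP-hardness has been established. We settle this problem.

### 1.1 Overview of our results

We work with *staged matrix games*. These are bimatrix games in which the row player reaches her row by walking down a tree, whose height we call the *depth*. Table 1 gives a complete classification by depth.

| Game class | Pure profile | Mixed profile |
|---|---|---|
| Staged, depth 1 | P (known) | P (known) |
| Staged, depth 2 | P (Theorem 4.7) | $\exists\mathbb R$-complete (Theorem 4.2) |
| Staged, depth $\ge 3$; all two-player extensive forms | $\exists\mathbb R$-complete (Theorem 4.5) | $\exists\mathbb R$-complete |
| Three-player identical-interest strategic form | $\exists\mathbb R$-complete (Proposition 4.1) | $\exists\mathbb R$-complete |

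*Table 1: The complexity of verifying perfection. The two-player lower bounds hold for zero-sum and for identical-interest games. The upper bounds hold for arbitrary payoffs.*

The first message is that two players are as hard as any number of players. Our instances have no chance moves, have payoffs bounded by a constant, and come with a profile that is known to be a sequential equilibrium.

The second message is structural and unconditional. Perfection can impose arbitrary polynomial conditions on the strategies of a zero-sum game (Theorem 4.3). It can also force the ratio of two trembles to approach a doubly exponentially small constant (Corollary 4.6).

Our starting point is a construction of Anagnostides, Balcan, Fragkia, Sandholm, Tewolde, and Zhang (2025), who proved that potential games can require doubly exponentially small perturbations. They write a common payoff as a sum of multipliers times polynomial constraints, duplicate variables to keep it multilinear, and use one variable purely to store a tremble. We store *all* unknowns in trembles and let actions act as the multipliers. The new work lies in doing so with two players who have perfect recall and whose payoffs cannot be chosen independently.

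## 2 Preliminaries

We write $\Delta_n$ for the probability simplex in $\mathbb R^n$, $\|\cdot\|$ for the $\ell_1$ norm, and $J$ for the all-ones matrix. A vector is *positive* if all its entries are. The class $\exists\mathbb R$ consists of the problems that reduce in polynomial time to the feasibility of real polynomial systems. It contains NP and is contained in PSPACE.

### 2.1 Game classes

**Definition 2.1 (Staged matrix game).** A *staged matrix game* consists of a finite rooted tree whose leaves are called *rows*, a finite set of *columns*, and payoffs $u_1,u_2$ for every row–column pair. Player 1 walks from the root to a row, and the edges of the tree are her *actions*. Player 2 then chooses a column without observing anything. The game is *zero-sum* if $u_2=-u_1$ and *identical-interest* if $u_2=u_1$.

This is an extensive-form game with perfect recall. Each internal node is an information set of Player 1, and Player 2 has a single information set. A *profile* specifies a distribution at every information set. We regard columns as the actions of Player 2.

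### 2.2 Equilibrium refinements

The *value* of an action under a profile is its owner's expected payoff, given that the action is taken and that all other moves follow the profile. These other moves include the owner's own later moves. We use the following standard characterization of Selten's concept as the definition (Selten, 1975; van Damme, 1991).

**Definition 2.2 (Perfect equilibrium).** A profile $b$ is *perfect* if it is the limit of fully mixed profiles under each of which every action in the support of $b$ has maximum value at its information set. Such a sequence *supports* $b$.

Different actions may tremble at different rates. In a staged matrix game, $b$ is a *sequential equilibrium* (Kreps and Wilson, 1982) exactly when every action in its support has maximum value under $b$ itself.

The set of perfect equilibria is closed. Indeed, if perfect equilibria $b_k$ converge to $b$, then their supports eventually contain that of $b$, and a diagonal sequence supports $b$.

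Staging matters because a player must take her own trembles into account (cf. Mertens, 1995). Suppose there is one column, and Player 1 can either stop with payoff $0$ or continue to a choice between $0$ and $-1$. Continuing is then not part of any perfect equilibrium. If the three rows are offered at once, both rows with payoff $0$ are perfect.

Verifying perfection of a rational profile in an extensive-form game with perfect recall is in $\exists\mathbb R$ (Hansen, 2019). Our completeness results therefore need only lower bounds.

## 3 Bilinear systems and symbolic linear programs

This section provides the problem from which we reduce and the tool behind our algorithm.

### 3.1 Bilinear systems

**Lemma 3.1.** *Given integer $n\times n$ matrices $A_1,\dots,A_K$ with entries in $[-5,5]$, consider the system $x^\top A_ky=0$ for all $k$, with $x,y\in\Delta_n$. It is $\exists\mathbb R$-hard to distinguish systems that have a positive solution from systems that have no solution.*

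*Proof.* It is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $a=1$, $a+b=c$, and $ab=1$ has a solution with all variables in $[1/2,2]$ (Abrahamsen, Adamaszek, and Miltzow, 2022). For each variable $a$, add a new variable $h$ and the equation
$$2a^2+2h^2-5a-4h+4=0,$$
which is equivalent to $(a-\tfrac54)^2+(h-1)^2=\tfrac9{16}$. It is solvable in $h$ exactly when $a\in[1/2,2]$, and it forces $h\ge1/4$.

Homogenize all equations to degree two using a new coordinate $x_1$. Write each as $x^\top Ax=0$ with $A$ upper triangular, and replace it by $x^\top Ay=0$. Finally, add $x_iy_j=x_jy_i$ for all $i,j$.

A solution of the original system gives a positive solution with $x=y$ after normalization. Conversely, let $x,y\in\Delta_n$ solve the new system. Summing the last equations over $j$ gives $x=y$. If $x_1=0$, the homogenized circle equations force $x=0$, which is impossible. Hence $x/x_1$ solves the original system. ∎

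### 3.2 Linear programs with an infinitesimal parameter

The next lemma is standard in the computation of refinements (cf. Farina and Gatti, 2017; Anagnostides et al., 2025).

**Lemma 3.2.** *Consider a system of strict and weak linear inequalities whose coefficients are rational affine functions of $\delta$. One can decide in polynomial time whether it is feasible for all sufficiently small $\delta>0$, and otherwise it is infeasible for all sufficiently small $\delta>0$.*

*Proof.* Clear denominators and homogenize. Every minor of the coefficient matrix is an integer polynomial in $\delta$. The absolute values of its coefficients sum to at most some efficiently computable $H$ with polynomially many bits. On $(0,1/(2H)]$, each minor thus has the sign of its lowest-order term.

By Motzkin's transposition theorem, feasibility depends only on the sign patterns of the minimal linear dependencies among the rows. By Cramer's rule, these depend only on the signs of the minors. It suffices to test $\delta=1/(2H)$ by linear programming. ∎

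## 4 Main results

We now state our results and explain the main ideas. The appendices contain the complete proofs. Throughout, the same symbol denotes an action and its probability at its information set. An *idle* action is one that appears in no term of the payoff polynomial.

### 4.1 Multipliers with three players

With three players, multipliers give a direct reduction. It strengthens the NP-hardness result of Anagnostides et al. (2025) for this class.

**Proposition 4.1.** *Verifying perfection of a pure profile is $\exists\mathbb R$-complete in three-player identical-interest games in strategic form.*

*Proof.* Take an instance of Lemma 3.1. Each player has an idle action. In addition, Player 1 has actions $x_i$, Player 2 has actions $y_j$, and Player 3 has actions $c_k^\pm$. The common payoff is
$$\sum_k(c_k^+-c_k^-)\,x^\top A_ky-\|x\|-\|y\|.$$
Idling is optimal for Player 3 exactly when $x^\top A_ky=0$ for all $k$. So any sequence supporting the idle profile yields a solution after normalization. Conversely, a positive solution $(\bar x,\bar y)$ yields the supporting sequence $x=t\bar x$, $y=t\bar y$, $c_k^\pm=t$ with $t\to0$. ∎

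### 4.2 Hardness for mixed profiles

Our main result dispenses with the third player.

**Theorem 4.2.** *Verifying perfection is $\exists\mathbb R$-complete in zero-sum staged matrix games of depth two, and in identical-interest ones. This holds even if the payoffs are integers in $[-12,12]$ and the profile is a sequential equilibrium.*

The role of Player 3 passes to the first move of Player 1. She mixes over actions $m_1,\dots,m_K$. After $m_k$ she may tremble, with probabilities $z_k\in\mathbb R^n$. Against the trembles $y$ of Player 2, this costs her $z_k^\top M_ky$, where $M_k$ is a positive matrix. Since she mixes, all these losses are equal.

Perfect recall makes the vectors $z_k$ independent of one another, whereas we need them to be copies of one vector $x$. We therefore give Player 2 columns that become profitable unless $m_kz_k\approx x$. The loss after $m_k$ is then about $x^\top M_ky/m_k$, and indifference forces
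$$m_k\;\propto\;x^\top M_ky .$$
Thus the probabilities of the first move display the values of bilinear forms at a point hidden in the trembles.

The remaining difficulty is feedback. In a zero-sum game, the columns that enforce copying also change the payoffs of Player 1, and trembles on these columns could cancel her losses. We can bound those trembles using a further action $e$ of Player 1. But then trembles on $e$ change the payoffs of the copying columns, and the same difficulty returns.

We break this cycle by placing $e$ *behind another tremble* $s$. The incentive to play $e$ is evaluated conditionally on reaching it, so it is unchanged. The influence of $e$ on Player 2 is multiplied by $s$, which a separate column forces to be negligible.

The construction describes exactly which first moves are perfect, and this gives a universality theorem.

**Theorem 4.3.** *Let $S\subseteq\mathbb R^\nu$ be a compact set defined by finitely many weak polynomial inequalities with rational coefficients. There exist a zero-sum staged matrix game of depth two, a convex open set $O\supseteq S$, and an injective affine map $\beta$ from $O$ to the sequential equilibria of the game, such that $\beta(a)$ is perfect if and only if $a\in S$.*

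For example, $S$ may be a circle or the single point $\sqrt2$. In identical-interest games, we also obtain hardness when behavior off the path of play is left unspecified.

**Proposition 4.4.** *In identical-interest staged matrix games of depth two, it is $\exists\mathbb R$-hard to decide whether a given distribution over row–column pairs is induced by some perfect equilibrium.*

### 4.3 Hardness for pure profiles

A pure profile provides no indifference conditions. One more move compensates for this, and also gives the largest possible gap.

**Theorem 4.5.** *Given a zero-sum staged matrix game of depth three with integer payoffs in $[-12,12]$, and a pure sequential equilibrium $b^*$, it is $\exists\mathbb R$-hard to distinguish between the following cases:*

1. *$b^*$ is perfect.*
2. *Every perfect equilibrium assigns probability zero to some action prescribed by $b^*$.*

*The same holds for identical-interest games.*

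In the second case, every perfect equilibrium is at $\ell_\infty$ distance $1$ from $b^*$. The proof encodes an inequality $x^\top Py\le x^\top Qy$ by two nested decisions. Trembles after a prescribed action must be cheap enough for that action to be taken, which bounds the first form from above. Trembles after an unused action must be costly enough to deter it, which bounds the second form from below.

Combining this with the repeated squaring used by Anagnostides et al. (2025) gives an unconditional bound.

**Corollary 4.6.** *For every $N$, there is a zero-sum staged matrix game of depth three and size $\mathrm{poly}(N)$ with a pure perfect equilibrium such that, along every supporting sequence, the ratio of two designated trembles tends to $2^{-2^N}$.*

If these trembles are written as polynomials in $\epsilon$ with rational coefficients, their lowest-order coefficients therefore need exponentially many bits.

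### 4.4 A polynomial-time case

The third move in Theorem 4.5 is necessary unless $\mathsf P=\exists\mathbb R$.

**Theorem 4.7.** *Perfection of a pure profile can be decided in polynomial time in staged matrix games of depth two with arbitrary rational payoffs.*

Here the trembles can be fixed one scale at a time. We first choose those after unused actions of Player 1, then those of Player 2, and finally those on the path of play. This separates the bilinear conditions into systems covered by Lemma 3.2.

## 5 Further related work

**Verification of refinements.** The idea of hiding a hard problem in the direction of the trembles is due to Hansen, Miltersen, and Sørensen (2010), who encode a three-player minmax value. The reductions of Hansen (2019) and Anagnostides et al. (2025) follow that approach. For two players, the closest hardness result we know is the NP-completeness of verifying *proper* equilibria in strategic form (Hansen and Lund, 2018). Perfect and sequential equilibria coincide for generic payoffs (Blume and Zame, 1994), so the ties in our games are essential.

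**Computation of refinements.** Miltersen and Sørensen (2010) and Farina and Gatti (2017) compute refinements of two-player games by fixing a perturbation in advance. Etessami (2021) treats games with more players, and Zhang et al. (2026) treat normal-form proper equilibria of extensive-form games. Fixing the perturbation suffices to find one equilibrium. Verification must account for all perturbations, which explains why it can be harder.

**Gadgets and universality.** Hollender, Maystre, and Nagarajan (2024) also copy variables using multipliers. Separating scales to suppress feedback between gadgets is familiar from reductions for potential games (Babichenko and Rubinstein, 2021). Datta (2003) proved algebraic universality for Nash equilibria of three-player games. Theorem 4.3 gives a related phenomenon with two players and opposed interests.

## 6 Conclusions and future research

We showed that verifying Selten's perfect equilibrium is $\exists\mathbb R$-complete with two players, and located the depth at which hardness begins for both mixed and pure profiles. In zero-sum games, finding a perfect equilibrium is thus easy, while recognizing one is as hard as solving polynomial systems over the reals.

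Our zero-sum reductions use the behavior prescribed off the path of play, and the proof of Proposition 4.4 does not extend to them.

**Question 6.1.** In two-player zero-sum games, what is the complexity of deciding whether a given outcome is induced by some perfect equilibrium?

It would also be interesting to extend Theorem 4.7 to all two-player games in which each player moves at most twice.

## A Bilinear forms in the trembles

This appendix builds the part of the game shared by all two-player reductions. Appendices B and C each complete it with a *front end*, which supplies further actions of Player 1, possibly further columns $w_k$, and a payoff term $R$.

### A.1 The construction

**Actions.** At the root, Player 1 has the actions $x_1,\dots,x_n,s,f$ and those of the front end. After $x_1$ she chooses between $\xi$ and idling. After $s$ she chooses between $e$ and idling. After $f$ she chooses between $\phi$ and idling.

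The front end contains *blocks*. A block $B$ consists of actions $z_{B,1},\dots,z_{B,n}$ at one node and an integer $n\times n$ matrix $M_B$ with all entries at least $1$. We write $\rho_B$ for the probability of reaching that node. Any action for which no continuation is specified leads to a leaf.

Player 2 has an idle column, columns $y_1,\dots,y_n,\theta,g$, two columns $d^+_{B,i},d^-_{B,i}$ for each $B$ and $i$, and the columns $w_k$. Let $D=\sum_{B,i}(d^+_{B,i}+d^-_{B,i})$.

**Payoffs.** Define
$$
\begin{aligned}
U_1&=R-\sum_B\rho_B\,z_B^\top M_By+se\,(D-\theta)+f\,(\theta-\phi y_1)-\big(\|x\|+x_1\xi+s\big),\\
U_2&=\sum_{B,i,\pm}d^\pm_{B,i}\big(\pm(\rho_Bz_{B,i}-x_i)-2s\big)+g\,(s-x_1\xi)-\Big(\|y\|+\theta+\sum_kw_k\Big).
\end{aligned}
$$
For $\alpha\in\{-1,1\}$, set $u_1=U_1+\alpha U_2$ and $u_2=U_2+\alpha U_1$. Then $u_2=\alpha u_1$, so the game is zero-sum for $\alpha=-1$ and identical-interest for $\alpha=1$.

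Every monomial is the probability of a possibly empty path from the root, multiplied by at most one column probability. These polynomials are therefore expected payoffs of a staged matrix game. Its entry at a given row and column is the sum of the coefficients of the monomials consistent with both.

**Values.** Only differences between values at the same information set matter. For an action $a$ of Player 1, let $V(a)$ be the sum of the terms of $u_1$ whose path contains $a$, divided by the probability of the path ending with $a$. For a column, let $W$ be its coefficient in $u_2$. Idle actions have value $0$, and
$$
\begin{aligned}
V(\xi)&=-1-\alpha g, & V(\phi)&=-y_1,\\
V(e)&=D-\theta, & V(f)&=\theta-\phi y_1,\\
V(z_{B,i})&=-(M_By)_i+\alpha(d^+_{B,i}-d^-_{B,i}), & W(g)&=s-x_1\xi,\\
W(d^\pm_{B,i})&=\pm(\rho_Bz_{B,i}-x_i)-2s+\alpha se.
\end{aligned}\tag{1}
$$
The remaining values outside the front end are
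$$
\begin{aligned}
V(x_i)&=-1-\alpha\textstyle\sum_B(d^+_{B,i}-d^-_{B,i})+\mathbb 1[i=1]\,\xi V(\xi),\\
V(s)&=-1+\alpha(g-2D)+eV(e),\\
W(y_j)&=-1-\alpha\big(\textstyle\sum_B\rho_B(z_B^\top M_B)_j+\mathbb 1[j=1]\,f\phi\big),\\
W(\theta)&=-1+\alpha(f-se).
\end{aligned}\tag{2}
$$
The *loss* of a block is $\Lambda_B=-\sum_iz_{B,i}V(z_{B,i})$.

### A.2 Reading and writing the trembles

**Lemma A.1.** *Consider a sequence supporting a perfect equilibrium, along which $V(e)\le0$, $V(f)\le0$, and $W\le0$ for all columns. Along any subsequence on which $x/\|x\|\to\bar x$ and $y/\|y\|\to\bar y$, every block satisfies*
$$\frac{\rho_B\Lambda_B}{\|x\|\,\|y\|}\longrightarrow\bar x^\top M_B\bar y\ \ge 1.$$

*Proof.* At a fully mixed profile, $V(\xi)<0$ and $V(\phi)<0$. These two actions are therefore outside the support of the equilibrium, so $\xi\to0$ and $\phi\to0$. The hypotheses and (1) now give
$$D\le\theta\le\phi y_1=o(\|y\|),\qquad |\rho_Bz_{B,i}-x_i|\le3s\le3x_1\xi=o(\|x\|).$$
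Consequently,
$$\rho_B\Lambda_B=\sum_i\big(x_i+o(\|x\|)\big)\big((M_By)_i+o(\|y\|)\big).$$
Dividing by $\|x\|\|y\|$ gives the limit. It is at least $1$ because every entry of $M_B$ is. ∎

**Lemma A.2.** *Fix positive $\bar x,\bar y\in\Delta_n$. For $t>0$, set*
$$x=t^3\bar x,\quad y=t^3\bar y,\quad \xi=\phi=e=f=g=t,\quad s=t^4\bar x_1,\quad\theta=t^4\bar y_1/2,$$
*and give all columns $d^\pm_{B,i}$ equal probability with $D=\theta$. Suppose the front end is played so that $|\rho_Bz_{B,i}-x_i|\le s$ for all $B$ and $i$. Then, as $t\to0$, all values in (1) are nonpositive and all values in (2) tend to $-1$. Moreover, $V(f)=-t^4\bar y_1/2$ and $\Lambda_B=z_B^\top M_By$.*

*Proof.* Substitution gives $V(e)=W(g)=0$, the stated value of $V(f)$, and $W(d^\pm_{B,i})\le s-2s+st\le0$. The values $V(\xi)$ and $V(\phi)$ are negative. Since $d^+_{B,i}=d^-_{B,i}$, we have $V(z_{B,i})=-(M_By)_i<0$, which gives the formula for $\Lambda_B$. Finally, $\rho_Bz_B\to0$, so every term in (2) other than $-1$ tends to zero. ∎

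## B Mixed profiles in games of depth two

Fix integer matrices $M_1,\dots,M_K$ with entries at least $1$. The front end adds root actions $m_1,\dots,m_K$, and the root has no idle action. After $m_k$, Player 1 either idles or takes an action of a block with matrix $M_k$. We set $R=0$ and use no columns $w_k$. Thus $\rho_k=m_k$ and $V(m_k)=-\Lambda_k$.

For positive $p\in\Delta_K$, let $b_p$ play $m_k$ with probability $p_k$ and idle at all other information sets. Under $b_p$, every value is $0$ or $-1$, and the actions in the support have value $0$. Hence $b_p$ is a sequential equilibrium.

Define $\pi:\Delta_n\times\Delta_n\to\Delta_K$ by
$$\pi_k(\bar x,\bar y)=\frac{\bar x^\top M_k\bar y}{\sum_l\bar x^\top M_l\bar y}.$$

**Proposition B.1.** *The profile $b_p$ is perfect if and only if $p$ lies in the image of $\pi$.*

*Proof.* Suppose a sequence supports $b_p$. Optimality of idling gives $V(e)\le0$, $W\le0$ for all columns, and $V(z_{k,i})\le0$. In particular, $\Lambda_k\ge0$. Since every $m_k$ is optimal, all $\Lambda_k$ are equal and $V(f)\le-\Lambda_1\le0$.

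By compactness, we can pass to a subsequence as in Lemma A.1. Taking the ratio of its conclusions for blocks $k$ and $l$, and using $\Lambda_k=\Lambda_l$, gives
$$\frac{p_k}{p_l}=\frac{\bar x^\top M_k\bar y}{\bar x^\top M_l\bar y}.$$
Hence $p=\pi(\bar x,\bar y)$.

Conversely, let $p=\pi(\bar x,\bar y)$, and assume first that $\bar x$ and $\bar y$ are positive. Use the probabilities of Lemma A.2 together with
$$m_k=p_k(1-\|x\|-s-f),\qquad z_k=x/m_k.$$
Idle actions receive the remaining probability. For small $t$ these profiles are fully mixed, and they converge to $b_p$.

The loss $\Lambda_k=t^6\,\bar x^\top M_k\bar y/m_k$ does not depend on $k$ and is $O(t^6)$. The actions $m_k$ thus have equal value, which exceeds $V(f)$, $V(s)$, and every $V(x_i)$ for small $t$. By Lemma A.2, idling is optimal at all other information sets. So $b_p$ is perfect.

For arbitrary $\bar x,\bar y$, approximate them by positive vectors. The claim follows because $\pi$ is continuous and the set of perfect equilibria is closed. ∎

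**Proof of Theorem 4.2.** Given an instance of Lemma 3.1, use the $2K$ matrices $6J\pm A_k$. Their entries lie in $[1,11]$ and their sum is $12KJ$. The coordinates of $\pi(\bar x,\bar y)$ are $(6\pm\bar x^\top A_k\bar y)/(12K)$. Hence the uniform distribution lies in the image of $\pi$ exactly when the bilinear system is solvable, and Proposition B.1 completes the reduction.

The game has polynomial size. A block row and a column $y_j$ have payoff $-(M_B)_{ij}-\alpha$, and all other payoffs have absolute value at most $4$. ∎

**Proof of Theorem 4.3.** Replace each defining inequality $\gamma(a)\ge0$ by $\gamma(a)=h^2$ with a new variable $h$. Add one variable for each intermediate result in evaluating these polynomials. This gives a rational system of degree at most two whose solution set is compact and projects onto $S$.

Choose rationals $\lambda>0$ and $\mu$ such that $v\mapsto\lambda v+\mu\mathbf 1$ moves this solution set into $\{v\ge0:\|v\|\le1\}$. Append the coordinate $1-\|v\|$ to obtain a subset of some $\Delta_n$. Homogenize the equations using $\|x\|=1$, clear denominators, and make them bilinear as in Lemma 3.1. We obtain integer matrices $A_l$ such that
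$$\{(x_1,\dots,x_\nu):x,y\in\Delta_n,\ x^\top A_ly=0\text{ for all }l\}=\lambda S+\mu\mathbf 1 .$$

Let $C$ be an integer exceeding all entries of these matrices in absolute value. Let $E_j$ have ones in row $j$ and zeros elsewhere, so that $x^\top E_jy=x_j$. Use the block matrices $CJ\pm A_l$, together with $J+E_j$ and $2J-E_j$ for $j\le\nu$. They sum to $TJ$ for some integer $T$.

For $a\in\mathbb R^\nu$, let $p(a)$ assign $C/T$ to each block $CJ\pm A_l$. Let it assign $(1+\lambda a_j+\mu)/T$ and $(2-\lambda a_j-\mu)/T$ to the two blocks for $j$. Then $p(a)=\pi(x,y)$ exactly when all $x^\top A_ly$ vanish and $x_j=\lambda a_j+\mu$ for all $j\le\nu$. The theorem follows from Proposition B.1, with $O=\{a:p(a)\text{ is positive}\}$ and $\beta(a)=b_{p(a)}$. ∎

**Proof of Proposition 4.4.** Take the game of Theorem 4.2 with $\alpha=1$. Add a column $g'$, and add the term $g'(2se-s)$ to the common payoff. Now
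$$W(g')=s(2e-1),\qquad V(e)=D-\theta+2g'.$$
The only other change is a term of order $g'$ in $V(s)$. The target distribution is the one induced by $b_p$ for uniform $p$.

If the bilinear system is solvable, the supporting sequence of Proposition B.1 still works with $D=\theta/2$ and $g'=\theta/4$.

Conversely, a perfect equilibrium inducing the target agrees with $b_p$ at the root, at the block nodes, and at the information set of Player 2. Along a supporting sequence, $W(g')\le0$ gives $e\le1/2$. Idling after $s$ is therefore in the support, so $V(e)\le0$ and hence $D\le\theta$. The proof of Lemma A.1 and the first half of the proof of Proposition B.1 now apply and produce a solution. ∎

## C Pure profiles in games of depth three

Fix pairs $(P_k,Q_k)$ of integer matrices with entries at least $1$. The front end adds an idle root action and, for each $k$, a root action $c_k$ and a column $w_k$.

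- After $c_k$, Player 1 may idle, take an action $m_k$, or take an action of a block with matrix $Q_k$.
- After $m_k$, she may idle or take an action of a block with matrix $P_k$.

We name blocks by their matrices, so $\rho_{Q_k}=c_k$ and $\rho_{P_k}=c_km_k$. With $R=\sum_kw_k(c_k+c_km_k)$, we have
$$
\begin{aligned}
V(m_k)&=w_k-\Lambda_{P_k},\\
V(c_k)&=w_k-\Lambda_{Q_k}+m_kV(m_k),\\
W(w_k)&=-1+\alpha c_k(1+m_k).
\end{aligned}\tag{3}
$$
Let $b^*$ play $m_k$ after $c_k$ and idle at all other information sets. Under $b^*$, every value is $0$ or $-1$, and the prescribed actions have value $0$. Hence $b^*$ is a sequential equilibrium. Consider the system
$$\bar x^\top P_k\bar y\le\bar x^\top Q_k\bar y\quad\text{for all }k,\qquad\bar x,\bar y\in\Delta_n.\tag{4}$$

**Proposition C.1.**

1. *If (4) has a positive solution, then $b^*$ is perfect.*
2. *Suppose a perfect equilibrium gives positive probability to every action prescribed by $b^*$. Along any sequence supporting it, every limit point of $(x/\|x\|,y/\|y\|)$ solves (4).*

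*Proof.* For the first claim, use the probabilities of Lemma A.2 together with
$$c_k=t,\qquad z_{P_k}=z_{Q_k}=t^2\bar x,\qquad m_k=1-2t^2,\qquad w_k=t^5\,\bar x^\top P_k\bar y.$$
Idle actions receive the remaining probability, which is $t^2$ after $c_k$. For small $t$ these profiles are fully mixed, and they converge to $b^*$.

We have $\rho_{Q_k}z_{Q_k}=x$. Also, $|\rho_{P_k}z_{P_k,i}-x_i|=2t^5\bar x_i\le s$ once $2t\le\bar x_1$. So Lemma A.2 applies and gives $\Lambda_{P_k}=w_k\le\Lambda_{Q_k}$. By (3), $V(m_k)=0$, $V(c_k)\le0$, and $W(w_k)\to-1$. Every prescribed action therefore has value $0$, and every other action has nonpositive value.

For the second claim, all actions of $b^*$ are optimal along the sequence. This gives the hypotheses of Lemma A.1, as well as $V(m_k)\ge0$ and $V(c_k)\le0$. By (3),
$$\Lambda_{P_k}\le w_k\le\Lambda_{Q_k}.$$
Since $w_k>0$ and $\rho_{P_k}\le\rho_{Q_k}$, it follows that $\rho_{P_k}\Lambda_{P_k}\le\rho_{Q_k}\Lambda_{Q_k}$. Dividing by $\|x\|\|y\|$ and applying Lemma A.1 yields (4). ∎

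**Proof of Theorem 4.5.** Given an instance of Lemma 3.1, include the pairs $(6J+A_k,6J-A_k)$ and $(6J-A_k,6J+A_k)$ for every $k$. Then (4) is equivalent to the bilinear system. If it has a positive solution, the first part of Proposition C.1 shows that $b^*$ is perfect. If it has no solution, the second part and compactness show that every perfect equilibrium omits some action of $b^*$. The payoff bound is checked as in Theorem 4.2. ∎

**Proof of Corollary 4.6.** Let $n=N+2$. Consider the equations $x_iy_j=x_jy_i$ for all $i,j$, together with
$$(2x_2-x_1)\|y\|=0,\qquad x_{j+1}y_1=x_jy_j\ \ (2\le j<n),\qquad x_ny_n\le x_1y_1 .$$
Any solution in $\Delta_n\times\Delta_n$ has $x=y$. It also has $x_1>0$, since otherwise all coordinates vanish. The solution is therefore unique and positive, with $x_{j+2}/x_1=2^{-2^j}$ for $0\le j\le N$.

Write this system as inequalities $x^\top Ay\le0$, and encode each by the pair $(3J+A,3J-A)$. By Proposition C.1, $b^*$ is perfect, and $x_n/x_1\to2^{-2^N}$ along every supporting sequence. ∎

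## D Pure profiles in games of depth two

We prove Theorem 4.7. By adding forced moves, we may write every row as a pair $(a,i)$ of successive actions. Let the given profile prescribe $a^*$ at the root, $i_a$ after each $a$, and column $j^*$. For a distribution $q$ over columns, define the linear functions
$$
\begin{aligned}
\ell_{a,i}(q)&=u_1((a,i_a),q)-u_1((a,i),q),\qquad \ell_a(q)=\sum_i\ell_{a,i}(q),\\
h_a(q)&=u_1((a,i_a),q)-u_1((a^*,i_{a^*}),q).
\end{aligned}
$$
Note that $\ell_{a,i_a}=0$.

A fully mixed profile corresponds to positive distributions $r$ over rows and $q$ over columns. Write $r(a)$ and $r(i\mid a)$ for the marginal and conditional probabilities. All prescribed actions are optimal exactly when:

- (i) $j^*$ is a best response to $r$;
- (ii) $\ell_{a,i}(q)\ge0$ for all $a,i$;
- (iii) $h_a(q)+\sum_ir(i\mid a^*)\,\ell_{a^*,i}(q)\le\sum_ir(i\mid a)\,\ell_{a,i}(q)$ for all $a\ne a^*$.

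For $\delta>0$, let $\mathcal R(\delta)$ be the set of positive distributions $r$ that satisfy (i) and
$$r(a)\le\delta\ \ (a\ne a^*),\qquad r(a,i)\le\delta\,r(a)\ \ (i\ne i_a).$$
Let $\mathcal Q(\delta)$ be the set of positive distributions $q$ that satisfy (ii), have $q_j\le\delta$ for $j\ne j^*$, and admit some $\kappa>0$ with
$$h_a(q)+\kappa\,\ell_{a^*}(q)\le\delta\,\ell_a(q)\qquad\text{for all }a\ne a^*.\tag{5}$$

**Lemma D.1.** *The profile is perfect if and only if $\mathcal R(\delta)$ and $\mathcal Q(\delta)$ are nonempty for every $\delta>0$.*

*Proof.* Suppose the profile is perfect, and take a sufficiently late element $(r,q)$ of a supporting sequence. Then $r\in\mathcal R(\delta)$. Conditions (ii) and (iii) give (5) with $\kappa=\min_ir(i\mid a^*)$, so $q\in\mathcal Q(\delta)$.

Conversely, suppose all the sets are nonempty. Let $r^*$ be the point mass on $(a^*,i_{a^*})$. It is a limit of points of $\mathcal R(\delta)$ as $\delta\to0$, so $j^*$ is a best response to $r^*$.

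Now fix $\delta\in(0,1)$ and choose $r\in\mathcal R(\delta)$. Let $\mu$ be the minimum of $\delta$ and all $r(i\mid a)$. Choose $q\in\mathcal Q(\mu)$ with a corresponding $\kappa$, and set
$$r'=(1-\gamma)r^*+\gamma r,\qquad\gamma=\min(\kappa,\delta)/2.$$
Then $r'$ is positive and satisfies (i), while $q$ satisfies (ii). For $a\ne a^*$, the conditional probabilities of $r'$ equal those of $r$. For $i\ne i_{a^*}$, we have $r'(i\mid a^*)\le\gamma/(1-\gamma)\le\min(\kappa,\delta)$. Hence, for $a\ne a^*$,
$$h_a(q)+\sum_ir'(i\mid a^*)\,\ell_{a^*,i}(q)\le h_a(q)+\kappa\,\ell_{a^*}(q)\le\mu\,\ell_a(q)\le\sum_ir'(i\mid a)\,\ell_{a,i}(q).$$
This is (iii). Under $(r',q)$, every action that is not prescribed has probability at most $\delta$. Letting $\delta\to0$ gives a supporting sequence. ∎

Both families of sets shrink as $\delta$ decreases, so it suffices to test them for infinitesimal $\delta$. The set $\mathcal R(\delta)$ is defined by a linear system. Given (ii), a suitable $\kappa$ in (5) exists exactly when one of the following holds:

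- $\ell_{a^*}(q)=0$ and $h_a(q)\le\delta\,\ell_a(q)$ for all $a\ne a^*$;
- $h_a(q)<\delta\,\ell_a(q)$ for all $a\ne a^*$.

Thus $\mathcal Q(\delta)$ is the union of the solution sets of two linear systems. Three applications of Lemma 3.2 decide perfection, which proves Theorem 4.7. ∎
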